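\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{The diagonal as a zero locus in flag manifolds of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the diagonal of a generalised flag manifold is the zero locus of a generic section of a complex vector bundle.
For each value of the Picard number, we decide this for all but finitely many flag manifolds.
Outside that finite set, the only solutions are the flag manifolds of type $A$ and the manifolds of isotropic flags of dimensions $1,2,\ldots,r$ in a symplectic vector space.
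The main case is type $C$, where we obtain an obstruction from differential equations satisfied by Chern polynomials modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}
A section of a smooth complex vector bundle is \emph{generic} if it is transversal to the zero section.
Following Kaji \cite{K}, we call a submanifold \emph{representable} if it is the zero locus of a generic section.
Its fundamental class is then a top Chern class.
For the diagonal of the manifold of complete flags in $\C^n$, this accounts for the factorisation of the top double Schubert polynomial into linear forms.

The smallest symplectic example already behaves differently.
\begin{ex}\label{ex:Q3}
Let $X=Sp(2)/U(2)$ be the three-dimensional quadric.
Its mod $2$ cohomology is $\F[c_1,c_2]/(c_1^2,c_2^2)$, and the class of its diagonal is $(c_1+c_1')(c_2+c_2')$, where a prime refers to the second factor of $X\times X$.
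Let $\xi$ be a rank $3$ bundle on $X\times X$ and put $F(t)=\sum c_i(\xi)t^{3-i}$.
As we shall see in Lemma \ref{lem:log}, after setting $c_1'=0$ we have
\[
(t^2+c_1t+c_2)\,\frac{\partial F}{\partial c_2}=\mu F
\]
for some $\mu\in\F$.
If $\xi$ represented the diagonal, then $t=0$ would give $c_1c_2=\mu c_1(c_2+c_2')$, which is false.
This recovers a result of Pragacz, Srinivas, and Pati \cite{PSP}.
\end{ex}

We are concerned with the following problem.
\begin{ques}[{\cite[Problem 1.2]{K}}]
Let $X=G/P$, where $G$ is a complex simple Lie group and $P$ is a proper parabolic subgroup.
Decide whether the diagonal $\Delta(X)\subset X\times X$ is representable, and whether a point of $X$ is representable.
\end{ques}
According to \cite{PSP}, the algebraic version of the first question goes back to discussions between Fulton and Pragacz in 1996.
A negative answer in the smooth setting implies a negative answer in the algebraic one over $\C$.

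Fulton \cite[Proposition 7.5]{F} represented the diagonal of every flag manifold of type $A$.
Odd-dimensional quadrics of dimension at least three were ruled out in \cite{PSP}, and the full flag manifolds of types other than $A$ and $C$ by Kaji and Pragacz \cite[Theorem 17]{KP}.
Kaji \cite{K} ruled out all flag manifolds of exceptional type and many of types $B$ and $D$.
The last two works use the torsion index, which gives no information in type $C$.

A flag manifold of type $C$ with Picard number $r$ has the form
\begin{equation}\label{eq:X}
X=Sp(n)/L,\qquad L=U(k_1)\times\cdots\times U(k_r)\times Sp(m),\qquad k_a\ge1,\ m\ge0.
\end{equation}
We write $k=\sum k_a=n-m$.
Kaji showed that the diagonal is representable if all $k_a=1$ (\cite[Proposition 3.2]{K}), and that it is not representable for $Sp(n)/U(n)$ with $n\equiv2 \bmod 4$ (\cite[Theorem 4.2]{K}).
The latter proof uses $Sq^2$ and depends on the dimension being odd and the Picard number being one.
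Our main result is an obstruction which applies in every Picard number and needs no congruence condition.

\begin{thm}[Theorem \ref{thm:C}]\label{thm:introC}
Let $X$ be as in \eqref{eq:X}, with some $k_a\ge2$. Assume that
\[
\max_a k_a\ge 2^{6r+2}\qquad\text{or}\qquad m\ge 2^{6r+2}k.
\]
Then the class of the diagonal is not the top Chern class of a bundle of rank $\dim_\C X$, even modulo $2$.
\end{thm}

The orthogonal groups are handled by a short fixed point argument, and we arrive at the following classification.
\begin{thm}\label{thm:main}
Let $G$ be simple of rank $n$, and let $X=G/P$ have Picard number $r$.
If $G$ is of type $C$, assume $n\ge 2^{12r+5}r$.
Then the diagonal of $X$ is representable if and only if $G$ is of type $A$, or $G$ is of type $C$ and $X=Sp(n)/(U(1)^r\times Sp(n-r))$.
\end{thm}
This falls short of a complete solution for the diagonal: in each Picard number, finitely many manifolds of type $C$ are not covered (see Remark \ref{rem:final}).
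The question for a point is easier, and we record its answer in Proposition \ref{prop:point}.

The proof of Theorem \ref{thm:introC} follows the pattern of Example \ref{ex:Q3}.
The mod $2$ cohomology of $X$ is obtained from that of a real flag manifold by adjoining square roots, so it has derivations of negative degree.
A Chern polynomial is a ratio of products of linear forms, so it satisfies a differential equation for each vector field tangent to the corresponding hyperplanes (a logarithmic vector field in the sense of Saito \cite{S}).
The difficulty is that the number of hyperplanes can be exponential in $n$, and the resulting equations then have no content.
We therefore restrict to a product of two cycles, consisting of real flags which are complex or nearly complex.
On this product almost all the hyperplanes cancel in pairs, while the class of the diagonal survives (Proposition \ref{prop:pair}).

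Cohomology and characteristic classes have coefficients in $\F$ unless stated otherwise, and all algebras are commutative $\F$-algebras.
The class of the diagonal of a closed manifold $X$ is denoted by $\delta_X$.
We regard $B_2$ as $C_2$ and $D_3$ as $A_3$.

\section{Criteria for non-representability}
Let $X$ be a closed manifold of dimension $2N$.
For $\xi\in K^0(X\times X)$, we call $F(t)=\sum_i c_i(\xi)t^{N-i}$ the \emph{Chern polynomial} of $\xi$, although it may contain negative powers of $t$.
We say $X$ is \emph{admissible} if there is a class $\xi$ such that $F(t)$ has no negative powers and $F(0)=\delta_X$.
If the diagonal is representable, then $X$ is admissible.

Let $X\to X_0$ be the Grassmann bundle of a real or complex vector bundle, with tautological subbundle $\mathcal U$ and quotient $\mathcal Q$.
The bundle $\Hom(\mathcal U,\mathcal Q')$ is defined on $X\times X$, and its tautological section over $X\times_{X_0}X$ cuts out the diagonal.
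Hence
\begin{equation}\label{eq:bundle}
\delta_X=\delta_{X_0}\cdot z,
\end{equation}
where $z$ is the mod $2$ Euler class of $\Hom(\mathcal U,\mathcal Q')$.
On the square of a fibre, $z$ restricts to the class of the diagonal.
In the complex case, adding $\Hom(\mathcal U,\mathcal Q')$ to $\xi$ gives the following form of \cite[Theorem 14]{KP}.
\begin{lem}\label{lem:refine}
A complex Grassmann bundle over an admissible manifold is admissible.
\end{lem}

Let $X=K/L$ be a flag manifold with $K$ compact and simply-connected.
By Pittie's theorem \cite{Pi}, every element of $K^0(X)$ comes from a virtual representation of $L$.
We apply this to $X\times X$.
After adding a trivial summand, the Chern polynomial of any $\xi$ is the image of
\begin{equation}\label{eq:Fhat}
\hat F(t)=\prod_\lambda (t+\lambda)^{\mu(\lambda)}\in H^*(BL\times BL)((t^{-1})),
\end{equation}
where $\mu(\lambda)\in\Z$ are the weight multiplicities of a virtual representation of $L\times L$ of dimension $N$.

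The logarithmic derivatives of $\hat F$ are sums over weights, and we need to know when such sums vanish.
Let $H$ be a product of unitary and symplectic groups, with maximal torus $T_H$.
Then $H^*(BH)$ is a subalgebra of $H^*(BT_H)$.
To a factor $U(l)$ of $H$ we attach the polynomials
\[
f(s)=s^l+c_1s^{l-1}+\cdots+c_l,\qquad \bar f(\sigma)=\sigma^l+c_1^2\sigma^{l-1}+\cdots+c_l^2,
\]
so that $\bar f(s^2)=f(s)^2$.
Let $S$ be an algebra over $H^*(BH)$.
For a virtual representation $\alpha$ of $H$ with weight multiplicities $\mu(\ell)$, define an $S$-linear map
\[
\langle\alpha,-\rangle:S[s]\to S,\qquad \langle\alpha,s^j\rangle=\sum_\ell\mu(\ell)\,\ell^j.
\]
We extend it coefficientwise to $S[s]((t^{-1}))$.

A polynomial in $\sigma$ is \emph{even} if it is a polynomial in $\sigma^2$.
For a finite additive subgroup $M\subset S$, a monic polynomial $g\in S[\sigma]$ is \emph{$M$-even} if $g(\sigma)\prod_i(\sigma+v_i)$ is even for some elements $v_i\in M$.

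\begin{lem}\label{lem:even}
Assume that $\bar f$ is $M$-even over $S$ for every unitary factor of $H$.
If $\Theta\in S[\sigma]$ vanishes on $M$, then $\langle\alpha,\Theta(s^2)\rangle=0$ for every $\alpha$.
\end{lem}
\begin{proof}
In the ring of divided power series $\sum a_ju^{[j]}$, put $e(a)=\sum a^ju^{[j]}$.
Then $e(a+b)=e(a)e(b)$, and in particular $e(a)^2=1$.
Since squaring is additive, the map
\[
\chi(\alpha)=\sum_j\langle\alpha,s^{2j}\rangle u^{[j]}=\sum_\ell\mu(\ell)\,e(\ell^2)
\]
is a ring homomorphism on the representation ring of $H$.
We claim that it takes values in the $\F$-span of $\{e(v)\mid v\in M\}$, which is a subring.
The representation ring is generated by the exterior powers of the standard representations and their duals, and dualising does not change $\chi$.
So it suffices to consider these exterior powers.

For a factor $Sp(l)$, the weights of the standard representation come in opposite pairs, so $\sum_i\chi(\Lambda^i)z^i=(1+z^2)^l$.

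For a monic polynomial $g$, let $\mathrm{Nm}(g)=\prod(1+ze(a))$, where $a$ runs over the formal roots of $g$.
The coefficients of $\mathrm{Nm}(g)$ are universal polynomials in those of $g$, and $\mathrm{Nm}$ is multiplicative.
If $g$ is even of degree $2d$, then $\mathrm{Nm}(g)=(1+z^2)^d$, because the universal even polynomial is $\prod_{i=1}^d(\sigma+b_i)^2$ in an extension of its coefficient ring.
Hence for a unitary factor we have
\[
\sum_i\chi(\Lambda^i)z^i=\mathrm{Nm}(\bar f)=(1+z^2)^d\prod_i(1+ze(v_i))^{-1}
\]
for some $d$ and $v_i\in M$. This proves the claim.

Thus there are $a_v\in\F$ such that $\langle\alpha,s^{2j}\rangle=\sum_{v\in M}a_vv^j$ for all $j\ge0$, and $\langle\alpha,\Theta(s^2)\rangle=\sum a_v\Theta(v)=0$.
\end{proof}

To deal with odd powers of $s$, we need a larger polynomial.
\begin{lem}\label{lem:odd}
Under the same assumption, put
\[
\Psi(\sigma)=\prod_{v\in M}\Big((\sigma+v)\prod_f\bar f(\sigma+v)\Big),
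\]
where the inner product runs over the unitary factors of $H$.
Then $\langle\alpha,-\rangle$ vanishes on the ideal of $S[s]$ generated by $\Psi(s^2)$.
\end{lem}
\begin{proof}
Let $\Theta=\sigma^i\Psi$.
Lemma \ref{lem:even} gives $\langle\alpha,\Theta(s^2)\rangle=0$, and it remains to show $\langle\alpha,s\Theta(s^2)\rangle=0$.
Write a weight as $\ell=\sum_x\ell_x\,x$, where $x$ runs over the standard coordinates of $T_H$. Then
\[
\langle\alpha,s^{2j+1}\rangle=\sum_x\ x\sum_{\ell_x\text{ odd}}\mu(\ell)\,\ell^{2j}.
\]
If $x$ belongs to a symplectic factor, the sign change of $x$ pairs off the terms of the inner sum, which is therefore zero.

Consider a factor $U(l)$ with polynomial $f$ and first coordinate $x$.
Let $H_1$ be obtained from $H$ by replacing $U(l)$ with $U(l-1)$.
The weights with $\ell_x$ odd restrict to the weights of a virtual representation $\alpha_1$ of $H_1$.
We have $H^*(BU(1)\times BH_1)=H^*(BH)[x]/(f(x))$, and summation over the $l$ coordinates of $U(l)$ is the trace of this free extension of $H^*(BH)$.
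So the contribution of $U(l)$ to $\langle\alpha,s\Theta(s^2)\rangle$ is the trace, from $S[x]/(f(x))$ to $S$, of
\[
x\,\langle\alpha_1,\Theta(x^2+s^2)\rangle.
\]
Put $M_1=M\cup(M+x^2)$.
The barred polynomial of $U(l-1)$ is $\bar f(\sigma)/(\sigma+x^2)$, which is $M_1$-even.
Since $\bar f(x^2)=0$, the polynomial $\Theta(x^2+\sigma)$ vanishes on $M_1$.
The displayed element is therefore zero by Lemma \ref{lem:even}.
\end{proof}

\section{Real flag manifolds}
Let $Y=Y(n_1,\ldots,n_p)$ be the manifold of orthogonal decompositions $\R^n=V_1\oplus\cdots\oplus V_p$ with $\dim V_a=n_a\ge0$.
Put $g_a(\sigma)=\sum_iw_i(V_a)\sigma^{n_a-i}$.
By \cite{B2}, the algebra $H^*(Y)$ is generated by the coefficients of the $g_a$, subject to $g_1\cdots g_p=\sigma^n$.

By a \emph{test algebra} we mean a finite-dimensional connected graded algebra $R$, and $R^+$ denotes its maximal ideal.
Homomorphisms between test algebras preserve degrees.
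We will use the following observation twice. Let $R_0\subset R$ be test algebras with $R$ free over $R_0$. Then
\begin{equation}\label{eq:free}
0\ne a\in R_0,\quad y\in R\setminus R_0^+R\quad\Longrightarrow\quad ay\ne0,
\end{equation}
since one of the coordinates of $y$ in an $R_0$-basis is a unit.

The aim of this section is to make the $g_a$ nearly even in both factors of $Y\times Y$ without killing $\delta_Y$.
The essential point is that the size of $M$ does not depend on $n$.
\begin{prop}\label{prop:pair}
There are a test algebra $R$, a homomorphism $\varphi:H^*(Y\times Y)\to R$, and a subspace $M\subset R^1$ with the following properties.
\begin{enumerate}
\item $\varphi(\delta_Y)\ne0$.
\item $\varphi(g_a)$ and $\varphi(g_a')$ are $M$-even for $a<p$.
\item For $a\le p$, $\varphi(g_a')$ is even if $n_a$ is even, and is the product of a monic even polynomial and a linear factor if $n_a$ is odd.
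\item $\dim M\le 4\,\#\{a<p\mid n_a\ge2\}+2\,\#\{a<p\mid n_a\text{ is odd}\}$.
\end{enumerate}
\end{prop}
When all $n_a$ are even, one might try to restrict both factors to the submanifold of complex flags.
Its self-intersection number is its Euler characteristic modulo $2$, which is usually zero.
We enlarge one of the two cycles slightly, so that the next lemma applies.

\begin{lem}\label{lem:hess}
Let $y_1,\ldots,y_\nu$ be the first Chern classes of the tautological lines on the manifold of complete flags in $\C^\nu$, and put $y_0=0$. Then
\[
\Omega_\nu=\prod_{0\le i,\ i+2\le j\le\nu}(y_i+y_j)
\]
is the class of a point.
\end{lem}
\begin{proof}
The factors with $i=0$ give $y_2\cdots y_\nu=y_1^{\nu-1}$, which is the class of a fibre of the projection to $\C P^{\nu-1}$.
On this fibre $y_1=0$, and the other factors give $\Omega_{\nu-1}$ in the variables $y_2,\ldots,y_\nu$.
The assertion follows by induction.
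\end{proof}
The factors with $i\ge1$ form the familiar class of the permutohedral Hessenberg variety (see \cite{AT}).

\begin{proof}[Proof of Proposition \ref{prop:pair}]
We first treat decompositions $\R^n=V_0\oplus V_1\oplus\cdots\oplus V_l$ with $\dim V_0=\epsilon\in\{0,1\}$ and $\dim V_a=2\kappa_a>0$ for $a\ge1$.
Identify $\R^n=\R^\epsilon\oplus\C^\nu$.
Let $Z_2\subset Y$ be the submanifold on which $V_0=\R^\epsilon$ and the other $V_a$ are complex subspaces.
Let $Z_1$ be the manifold of orthogonal decompositions
\[
\R^n=E_0\oplus\bigoplus_{a\ge1}(W_a\oplus E_a),
\]
where the $W_a\subset\C^\nu$ are complex subspaces and the $E_a$ are real subspaces, with
\[
\dim_\R E_0=\epsilon,\qquad \dim_\R E_a=2\min(\kappa_a,2),\qquad \dim_\R(W_a\oplus E_a)=2\kappa_a.
\]
It is a real flag bundle over the complex flag manifold parametrising the $W_a$.
Define $\iota:Z_1\to Y$ by $V_0=E_0$ and $V_a=W_a\oplus E_a$.
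We claim that $\iota^*[Z_2]\ne0$.

The preimage $Z_0=\iota^{-1}(Z_2)$ is the complex flag manifold on which $E_0=\R^\epsilon$ and the other $E_a$ are complex.
The tangent bundle of $Y$ is $\bigoplus_{a<b}\Hom_\R(V_a,V_b)$.
Along $Z_2$, the complex linear maps are the tangent directions of $Z_2$, and the antilinear maps $V_a\to V_b$ form the bundle $V_a\otimes_\C V_b$.
Hence the normal bundle of $Z_2$ is
\[
\bigoplus_{1\le a<b}V_a\otimes_\C V_b\ \oplus\ \bigoplus_{b\ge1}V_b^{\oplus\epsilon}.
\]
The same computation in the fibres of $Z_1$ shows that the normal bundle of $i:Z_0\hookrightarrow Z_1$ is given by this formula with $E$ in place of $V$.
The differential of $\iota$ includes the latter bundle in the former in the obvious way.
So the intersection is clean, and the excess intersection formula \cite[Proposition 3.3]{Q} gives
\[
\iota^*[Z_2]=i_*(\omega),
\]
where $\omega$ is the Euler class of the quotient of the two normal bundles.

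Pull $\omega$ back to the manifold of complete flags in $\C^\nu$.
Number the lines so that each $V_a$ is a block of consecutive lines and $E_a$ is spanned by the first and the last line of the block.
Call these lines \emph{extreme}.
Then $\omega$ is the product of the $y_i+y_j$ over the pairs $1\le i<j$ which lie in different blocks and are not both extreme, multiplied when $\epsilon=1$ by the $y_j$ with $j$ not extreme.
Two consecutive lines in different blocks are both extreme, and so is the first line.
Thus $\omega$ divides $\Omega_\nu$, and $\omega\ne0$ by Lemma \ref{lem:hess}.

The map $i^*$ is surjective, since $H^*(Z_0)$ is generated by the Stiefel-Whitney classes of the $W_a$ and $E_a$.
By Poincar\'e duality $i_*$ is injective, and the claim follows.

Integrating the pullback of $\delta_Y$ to $Z_1\times Z_2$ along $Z_2$ gives $\iota^*[Z_2]$, so this pullback is non-zero.
Let $\widetilde Z_1\to Z_1$ be the flag bundle which splits every $E_a$ into real lines, and put $R=H^*(\widetilde Z_1\times Z_2)$.
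By the splitting principle, the image of $\delta_Y$ in $R$ is non-zero.
A complex bundle has no odd Stiefel-Whitney classes.
Therefore, for $a\ge1$, the polynomial $g_a'$ becomes even over $R$, and $g_a$ becomes an even polynomial times at most four linear factors.

Now let $Y$ be arbitrary.
Split every odd $n_a$ as $(n_a-1)+1$, and call the resulting flag manifold $Y^+$.
Then merge the blocks of size one in pairs, leaving at most one, and call the result $Y^-$.
The construction above applies to $Y^-$ and gives an algebra $R^-$. Put
\[
R=R^-\otimes_{H^*(Y^-\times Y^-)}H^*(Y^+\times Y^+).
\]
The map $Y^+\to Y^-$ is an iterated $\R P^1$-bundle, so $R$ is free over $R^-$.
By \eqref{eq:bundle} and \eqref{eq:free}, the image of $\delta_{Y^+}$ in $R$ is non-zero.
By \eqref{eq:bundle} applied to $Y^+\to Y$, the class $\delta_{Y^+}$ is a multiple of $\delta_Y$.
This proves (1), and (3) holds by construction.

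For each $a<p$, take the roots of the at most four linear factors coming from the even-dimensional part of the $a$-th block.
If $n_a$ is odd, take also $w_1$ of the line split off from $V_a$, in each of the two factors of $Y^+\times Y^+$.
The span $M$ of these classes satisfies (2) and (4).
\end{proof}

\section{Symplectic flag manifolds}
\begin{thm}\label{thm:C}
Let $X$ be as in \eqref{eq:X}, with some $k_a\ge2$. Then $X$ is not admissible in either of the following cases:
\begin{enumerate}
\item $\max_ak_a\ge2^{6r+2}$;
\item $m\ge2^{6r+2}k$.
\end{enumerate}
\end{thm}
The proof relies on two lemmas, one on the class of the diagonal and one on Chern polynomials.
Permuting the $k_a$ replaces $L$ by a conjugate subgroup, so we may order them as we wish.

Let $f_a(s)=\sum_ic_{a,i}s^{k_a-i}$ be the polynomial of the factor $U(k_a)$.
Let $q(\sigma)$ be the monic polynomial of degree $m$ whose coefficients are the standard generators of $H^*(BSp(m))$.
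By \cite{B1}, the algebra $A=H^*(X)$ is the quotient of $H^*(BL)$ by the relation
\[
\bar f_1(\sigma)\cdots\bar f_r(\sigma)\,q(\sigma)=\sigma^n.
\]
Put $Y=Y(k_1,\ldots,k_r,m)$ and $\bar A=H^*(Y)$.
Identifying $g_a=\bar f_a$ and $g_{r+1}=q$, which multiplies degrees by four, we obtain
\begin{equation}\label{eq:A}
A=\bar A[c_{a,i}\mid 1\le a\le r,\ 1\le i\le k_a]\big/\big(c_{a,i}^2+w_i(V_a)\big).
\end{equation}
Hence $A$ is a free $\bar A$-module on the square-free monomials in the $c_{a,i}$, and each $\partial/\partial c_{a,i}$ is a well-defined $\bar A$-linear derivation of $A$.

Integral formulas for $\delta_X$ are known (see \cite{PR} and the appendix of \cite{KP}). Modulo $2$, it has the following simple form.
\begin{lem}\label{lem:delta}
We have $\delta_X=\delta_Y\prod_{a,i}(c_{a,i}+c_{a,i}')$.
\end{lem}
\begin{proof}
Let $I$ be the kernel of the product $A\otimes A\to A$.
By Poincar\'e duality, the annihilator of $I$ is generated by $\delta_X$.
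The right-hand side is annihilated by $w+w'$ for $w\in\bar A$, because $\delta_Y$ is.
It is also annihilated by $c_{a,i}+c_{a,i}'$, whose square is $w_i(V_a)+w_i(V_a)'$.
These elements generate $I$.
Finally, the right-hand side is non-zero by \eqref{eq:A}, and its degree is $4\dim Y+\sum k_a(k_a+1)=\dim_\R X$.
\end{proof}

\begin{lem}\label{lem:log}
Let $\hat F$ be as in \eqref{eq:Fhat}.
\begin{enumerate}
\item Let $L=U(2\kappa)\times H$, and let $f$ be the polynomial of $U(2\kappa)$.
Set the odd Chern classes of the second copy of $U(2\kappa)$ equal to zero, and write $f'(s)=s^{2\kappa}+\sum_{j<\kappa}\gamma_js^{2j}$.
There is a virtual representation $\alpha$ of $L\times H$ such that
\[
\frac{\partial\hat F}{\partial\gamma_j}=\hat F\cdot\Big\langle\alpha,\frac{(t+s)^{2j}}{f'(t+s)}\Big\rangle\qquad(0\le j<\kappa).
\]
\item Let $L=U(2)\times H$, and let $f(s)=s^2+c_1s+c_2$ be the polynomial of $U(2)$.
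Set $c_1'=0$.
There is a virtual representation $\alpha$ of $H\times H$ such that
\[
\frac{\partial\hat F}{\partial c_2}=\hat F\cdot\Big\langle\alpha,\frac1{f(t+s)}\Big\rangle.
\]
\end{enumerate}
\end{lem}
As everywhere in this paper, the prime on $f'$ refers to the second factor and is not a derivative.
\begin{proof}
(1) Restrict the second copy of $U(2\kappa)$ to $SU(2)^\kappa$, with torus coordinates $b_1,\ldots,b_\kappa$.
This identifies $\F[\gamma_0,\ldots,\gamma_{\kappa-1}]$ with the symmetric polynomials in the $b_i^2$, and $f'(s)=\prod(s^2+b_i^2)$.
A weight has the form $\ell+\sum d_ib_i$, where $\ell$ is a weight of $L\times H$.
Fix $\ell$ and the set $J$ of indices for which $d_i$ is odd.
The sign changes of the $b_i$ with $i\in J$ act freely on these weights.
So their total multiplicity is $2^{|J|}\mu_{|J|}(\ell)$ for an integer $\mu_{|J|}(\ell)$, which by symmetry depends on $J$ only through $|J|$.
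Their contribution to $\hat F$ is
\[
\Big(t+\ell+\sum_{i\in J}b_i\Big)^{2^{|J|}\mu_{|J|}(\ell)}.
\]
Collecting the terms with $|J|=0$, $|J|=1$, and $|J|\ge2$, we get
\[
\hat F=F_0\cdot\prod_\ell f'(t+\ell)^{\mu_1(\ell)}\cdot F_2^{\,2}.
\]
Here $F_0$ does not involve the $b_i$, and the coefficients of $F_2$ are symmetric polynomials in the $b_i^2$.
Thus $\partial/\partial\gamma_j$ annihilates $F_0$ and $F_2^{\,2}$.
The function $\mu_1$ is invariant under the Weyl group of $L\times H$, so it defines a virtual representation $\alpha$.
Taking the logarithmic derivative gives the formula.

(2) Restrict the second copy of $U(2)$ to $SU(2)$, and let $x_1,x_2$ be the coordinates of the first copy.
The weights with odd $SU(2)$-coordinate are paired off by the Weyl group of $SU(2)$.
They contribute the square of a series symmetric in $x_1,x_2$, and $\partial/\partial c_2$ annihilates this square.
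Among the other weights, those whose $U(2)$-component is $0$ or $x_1+x_2$ modulo $2$ give factors which do not involve $c_2$.
The remaining weights are exchanged in pairs by $x_1\leftrightarrow x_2$.
They give $\prod_\ell f(t+\ell)^{\mu(\ell)}$, where $\mu$ is a Weyl group invariant function on the weights of $H\times H$.
We conclude as in (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $X$ is admissible.

(1) We may assume $k_1\ge2^{6r+2}$.
If $k_1$ is odd, we use Lemma \ref{lem:refine} to replace $U(k_1)$ by $U(k_1-1)\times U(1)$.
Now $L=U(2\kappa)\times H$ with $\kappa>2^{6r}$.
At most $r$ unitary factors have size at least two, and at most $r$ have odd size.
Proposition \ref{prop:pair} gives $\varphi:\bar A\otimes\bar A\to R$ and $M\subset R$ with $|M|\le2^{6r}<\kappa$. Put
\[
S=\big(R\otimes_{\bar A\otimes\bar A}(A\otimes A)\big)\big/(c'_{1,i}\mid i\text{ odd}).
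\]
By Proposition \ref{prop:pair} (3), the squares of these $c'_{1,i}$ already vanish in $R$.
Hence $S$ is a free $R$-module on the square-free monomials in the remaining $c_{a,i}$ and $c'_{a,i}$.
Put $\gamma_j=c'_{1,2\kappa-2j}$.
The derivations $D_j=\partial/\partial\gamma_j$ act $R$-linearly on $S$, compatibly with those of Lemma \ref{lem:log} (1).

Let $F\in S[t]$ be the image of a Chern polynomial with no negative powers and with $F(0)=\delta_X$.
Put $\Theta(\sigma)=\prod_{v\in M}(\sigma+v)$ and expand
\[
\Theta(\sigma+t^2)=\sum_{j=0}^{|M|}\theta_j(t)\,\sigma^j,\qquad \theta_j\in R[t],\quad\theta_{|M|}=1.
\]
Then $\sum_j\theta_j(t)(t+s)^{2j}=\Theta(s^2)$.
Since $|M|<\kappa$, Lemma \ref{lem:log} (1) gives
\[
\sum_j\theta_j(t)\,D_jF=F\cdot\Big\langle\alpha,\frac{\Theta(s^2)}{f_1'(t+s)}\Big\rangle.
\]
Each coefficient of $1/f_1'(t+s)$, as a series in $t^{-1}$, is a polynomial in $s^2$.
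So the right-hand side vanishes by Lemma \ref{lem:even}.
The left-hand side is a polynomial in $t$, and setting $t=0$ yields
\[
\sum_j\theta_j(0)\,D_j\delta_X=0.
\]
By Lemma \ref{lem:delta}, $D_j\delta_X$ is obtained from $\delta_X$ by deleting the factor $c_{1,2\kappa-2j}+\gamma_j$.
Consider the basis element of $S$ which is the product of all the unprimed $c_{a,i}$ except $c_{1,2\kappa-2|M|}$.
Its coefficient in the last sum is $\theta_{|M|}(0)\varphi(\delta_Y)=\varphi(\delta_Y)$.
This contradicts Proposition \ref{prop:pair} (1).

(2) We may assume $k_1\ge2$. By Lemma \ref{lem:refine}, we may replace $L$ by
\[
U(2)\times H,\qquad H=U(k_1-2)\times U(k_2)\times\cdots\times U(k_r)\times Sp(m).
\]
Let $f(s)=s^2+c_1s+c_2$ be the polynomial of $U(2)$.
The real flag manifold $Y$ is now the bundle of $2$-planes in the last block of
\[
Y_0=Y(k_1-2,k_2,\ldots,k_r,m+2).
\]
Proposition \ref{prop:pair} for $Y_0$ gives $\varphi_0:H^*(Y_0\times Y_0)\to R_0$ and $M\subset R_0$ with $|M|\le2^{6r}$.
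Let $g,g'\in R_0[\sigma]$ be the polynomials of the last block in the two factors.
Then $g'$ is divisible by $Q(\sigma^2)$ for a monic polynomial $Q$ of degree $h=\lfloor m/2\rfloor+1$.

Let $R$ be obtained from $R_0$ by adjoining a universal monic quadratic divisor of $g$, and a root $\beta$ of $Q$.
We extend $\varphi_0$ to $\varphi:\bar A\otimes\bar A\to R$ by sending $\bar f$ to this divisor of $g$, and $\bar f'$ to the divisor $\sigma^2+\beta$ of $g'$.
The algebra $R$ is free over $R_0$, and
\[
R/R_0^+R=H^*(Y(2,m))\otimes\F[\beta]/(\beta^h).
\]
Put $S=\big(R\otimes_{\bar A\otimes\bar A}(A\otimes A)\big)/(c_1')$.
As before, $S$ is free over $R$ on the square-free monomials in the remaining Chern classes, and $D=\partial/\partial c_2$ acts on it.
Let $F\in S[t]$ be as in (1).

Let $\Psi\in R_0[\sigma]$ be the polynomial of Lemma \ref{lem:odd} for the group $H\times H$.
Its degree satisfies
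\[
e=(2k-3)\,|M|<h
\]
by the assumption on $m$.
Let $b(t)\in R[t]$ be the resultant of $\Psi(\sigma)$ and $\bar f(t^2+\sigma)$ with respect to $\sigma$.
It lies in the ideal generated by these two polynomials. Substituting $\sigma=s^2$, we can write
\[
b(t)=u_1(t,s)\,\Psi(s^2)+u_2(t,s)\,f(t+s)^2
\]
with $u_1,u_2\in S[t,s]$.
By Lemmas \ref{lem:log} (2) and \ref{lem:odd},
\[
b(t)\,DF=F\cdot\big\langle\alpha,\ u_2(t,s)f(t+s)\big\rangle.
\]
Every factor in this equation is a polynomial in $t$.
Setting $t=0$, we see that $b(0)D\delta_X$ is a multiple of $\delta_X$.
Now $(c_2+c_2')D\delta_X=\delta_X$ by Lemma \ref{lem:delta}, whereas $(c_2+c_2')\delta_X=0$.
Hence $b(0)\delta_X=0$ in $S$.
Taking the coefficient of the product of all the unprimed Chern classes, we get
\begin{equation}\label{eq:contra}
b(0)\,\varphi(\delta_Y)=0\quad\text{in }R.
\end{equation}

On the other hand, write $\delta_Y=\delta_{Y_0}z$ as in \eqref{eq:bundle}, and reduce modulo $R_0^+$.
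Then $\Psi$ becomes $\sigma^e$, so $b(0)$ becomes $\bar f(0)^e$.
The class $z$ becomes the image of the diagonal class of $Y(2,m)$.
Therefore $\bar f(0)z=\beta z$, and $z$ equals $[pt]\otimes1$ plus a multiple of $\beta$.
It follows that $b(0)z$ reduces to $\beta^ez$, which is non-zero because $e<h$.
Since $\varphi_0(\delta_{Y_0})\ne0$, \eqref{eq:free} shows that $b(0)\varphi(\delta_Y)\ne0$.
This contradicts \eqref{eq:contra}.
\end{proof}

\begin{rem}
Under the assumptions of Theorem \ref{thm:C}, the class of the diagonal is not a product of integral linear forms which are permuted by the Weyl group of $L\times L$.
Indeed, such forms would be the weights of a virtual representation making $X$ admissible.
So the product formula for the top double Schubert polynomial has no analogue of this kind for these manifolds.
\end{rem}

\section{Flag manifolds of other types}
A flag manifold of $Spin(d)$ parametrises isotropic flags in $\C^d$ with successive quotients of dimensions $k_1,\ldots,k_r$.
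When $k=\sum k_a$ equals $d/2$, it is one of the two components of the space of such flags.
The following argument uses Borel's subgroup $(\Z/2)^3\subset G_2$, which lies in no torus (see \cite{B4}).

\begin{prop}\label{prop:BD}
No flag manifold of $Spin(d)$ with $d\ge7$ is admissible.
\end{prop}
\begin{proof}
Let $X=K/L$ with $K=Spin(d)$, and suppose that $X$ is admissible.
By \eqref{eq:Fhat}, $\delta_X$ is in the image of $H^*(BL)\otimes H^*(BL)$.
Since $\delta_X$ is a non-degenerate tensor, the map $H^*_K(X)=H^*(BL)\to H^*(X)$ is surjective.
Then $H^*_\Gamma(X)\to H^*(X)$ is surjective for every elementary abelian $2$-subgroup $\Gamma\subset K$.
By Borel's localisation theorem \cite[Chapter XII]{B3}, this implies $\dim H^*(X^\Gamma)=\dim H^*(X)$.

Take $\Gamma=(\Z/2)^3\subset G_2\subset Spin(7)\subset K$.
It acts on $\C^d$ as the sum of its seven non-trivial characters and a trivial summand $\C^{d-7}$.
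The seven eigenlines are not isotropic, so every invariant isotropic subspace lies in $\C^{d-7}$.
Thus $X^\Gamma$ is empty or is the space of isotropic flags of the same type in $\C^{d-7}$.
The space of isotropic flags of this type in $\C^d$ has total Betti number
\[
\frac{2^k\,l!}{k_1!\cdots k_r!\,(l-k)!},\qquad l=\lfloor d/2\rfloor,
\]
which is strictly increasing in $l$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The diagonal is representable in the two stated cases by \cite[Proposition 7.5]{F} and \cite[Proposition 3.2]{K}.
It is not representable in types $B$ and $D$ by Proposition \ref{prop:BD}.
In the exceptional types, not even a point is representable (\cite[Theorem 3.3]{K}).
Finally, let $X$ be as in \eqref{eq:X} with some $k_a\ge2$.
If neither case of Theorem \ref{thm:C} applies, then
\[
n=k+m<2^{6r+2}r\,(1+2^{6r+2})\le2^{12r+5}r,
\]
contrary to the assumption.
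\end{proof}

For completeness, we derive the answer for a point from classical results on spinors and quadratic forms.
\begin{prop}\label{prop:point}
A point of $X=G/P$ is representable if and only if $G$ is of type $A$ or $C$, or $X$ is the eight-dimensional quadric $Q_8$.
\end{prop}
\begin{proof}
Chern classes are integral in this proof.
A point is representable if and only if some bundle of rank $\dim_\C X$ has top Chern number $\pm1$, and this property passes to flag bundles of type $A$ (\cite[Lemma 2.2 and Proposition 3.1]{K}).
Type $A$ and the exceptional types were treated above.

In type $C$, it is enough to consider the Grassmannian of isotropic $k$-planes in $\C^{2k+2m}$, with tautological bundle $\mathcal U$.
A general section of $(\mathcal U^*)^{\oplus2m}$ cuts out $Sp(k)/U(k)$, on which $\mathcal U^*\oplus\Lambda^2\mathcal U^*$ has top Chern number $1$ (\cite[proof of Theorem 4.2]{K}).
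The sum of these bundles is as required.

On $Q_8$ there is a spinor bundle of rank $8$ generated by a half-spin representation of $Spin(10)$ (see \cite{O}).
The section given by a spinor $\psi$ vanishes at the isotropic lines which annihilate $\psi$.
The spinor $1+e_1e_2e_3e_4$ has an open orbit (\cite{I}), and its annihilator is a line.
So a general section has exactly one zero, which is transversal by global generation.

Conversely, suppose that a point is representable in a flag manifold of $Spin(d)$ with $d\ge7$.
By \cite{Pi}, some virtual homogeneous bundle has top Chern number $\pm1$.
Twisting by a torsor under the split spin group, over any field of characteristic zero, gives a zero-cycle of degree $\pm1$ on the variety of isotropic flags of the associated quadratic form.
By Springer's theorem on extensions of odd degree, this form has Witt index at least $k$.
For $d\ne10$, Tits \cite{T} showed that some such form is anisotropic.
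For $d=10$, the real form of signature $(9,1)$ comes from a spin torsor and has Witt index one.
Hence $d=10$ and $k=1$.
\end{proof}

\begin{rem}\label{rem:final}
We have not tried to optimise the constants in Theorem \ref{thm:C}.
The exponential dependence on $r$ comes from the products over $M$, and the method says nothing when $r$ is comparable to $n$.
In particular, we do not know whether $Sp(n)/(U(2)\times U(1)^{n-2})$ is admissible for some $n\ge3$.
This manifold is an iterated Grassmann bundle over every $X$ in \eqref{eq:X} with some $k_a\ge2$.
By Lemma \ref{lem:refine}, a negative answer would remove the assumption on the rank from Theorem \ref{thm:main}.
Table \ref{tab} lists the representable cases.
\end{rem}

\begin{table}[hbt]
\begin{tabular}{|c|c|c|}
\hline
type of $G$ & point & diagonal \\ \hline
$A$ & always & always \\
$B$, $D$ & only $Q_8$ & never \\
$C$, all $k_a=1$ & always & always \\
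$C$, some $k_a\ge2$ & always & never if $n\ge2^{12r+5}r$ \\
exceptional & never & never \\ \hline
\end{tabular}
\medskip
\caption{Representability for $G/P$ of rank $n$ and Picard number $r$}\label{tab}
\end{table}

\end{document}
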